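# A vanishing line for the open/closed arc operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann and Penner showed that the homology of their spaces of weighted arc families is a modular bi-operad, and they presented it in degree zero. We prove that these spaces are highly connected, in a range linear in the Euler characteristic of the surface, and we compute all their fundamental groups. This classifies the unital algebras over the full homology operad: every operation of positive degree acts as zero. The operad itself is not finitely generated. We also obtain connectivity bounds for Penner's quotient arc complexes, and the stable rational cohomology of Kontsevich's compactification of moduli space.

## 1. Introduction

Let $(F,\beta)$ be a connected brane-labelled windowed surface, as in [KP]. A boundary component is *closed* if it consists of one closed window, and *open* otherwise. We write

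- $g$ for the genus,
- $n$ for the number of closed windows,
- $k$ for the number of punctures plus the number of open boundary components.

Thus $\chi=\chi(F)=2-2g-n-k$. Let $X(F,\beta)$ be the space of mapping class group orbits of weighted arc families in which every window is active. These spaces are the components of the spaces $\widetilde{Arc}(n,m)$ of [KP].

### Previous results

The main theorem of Kaufmann and Penner [KP] extends the arc operad of [KLP]. It says that gluing makes the groups $H_*(X(F,\beta))$ a modular bi-operad $\mathcal H$, and it presents the degree-zero part $\mathcal H_0$. Lauda–Pfeiffer [LP] and Doubek–Markl [DM] give other derivations of versions of this presentation.

In positive degrees, [KP] shows that $X(F,\beta)$ is contractible when $n=0$. It also treats annuli and generalized pairs of pants, where $\mathcal H_0$ and the BV operator $\Delta$ generate all operations. The higher-degree structure on general surfaces is left open there.

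Several related spaces have been studied.

- Penner [P] determined which quotient arc complexes are PL spheres. Apart from multiply punctured polygons, this happens only for a few small surfaces.
- Kaufmann [Ka] showed that a genus stabilization of a suboperad of tree-like arc families is an $E_\infty$ operad.
- Boes and Egas Santander [BE] proved that spaces of Sullivan diagrams with one outgoing and $m$ incoming circles are $(m-2)$-connected, and proved stability in the genus. Boes [Bo] studied their homotopy type further.
- Boggi proved rational vanishing for quotients of the curve complex; see Putman's account [Pu].

I know of no earlier connectivity theorem for $X(F,\beta)$ on general surfaces, and of no classification of $\mathcal H$-algebras beyond degree zero.

### New results

**Theorem A.** *Suppose $n\ge1$ and $\chi<0$.*

1. *The homotopy type of $X(F,\beta)$ depends only on $(g,n,k)$. Denote it by $X_{g,n}^k$.*
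2. *The space $X_{g,n}^k$ is $d$-connected if*
$$g+k\ge d+2\qquad\text{or}\qquad g+2k+n\ge 9d+4 .$$
*In particular, it is $d$-connected if $|\chi|\ge 10d+3$.*
3. *The first bound is attained for every $d\ge0$: we have $H_{k-1}(X_{0,2}^k;\mathbb Q)\neq0$ for all $k\ge2$.*
4. *The fundamental group is*
$$\pi_1(X_{g,n}^k)=\begin{cases}\mathbb Z^{n}& g=0,\ n+k=3,\\ \mathbb Z^{n-1}& g=0,\ n+k=4,\\ \mathbb Z/3&(g,n,k)=(0,5,0),\\ \mathbb Z&(g,n,k)=(1,2,0),\\ 0&\text{otherwise.}\end{cases}$$

An $\mathcal H$-algebra, possibly graded, has a closed state space $C$ with a commutative product. Each homology class acts as a multilinear form with one argument for each window.

**Theorem B.** *In any $\mathcal H$-algebra, an operation of degree $d\ge1$ vanishes whenever one closed argument is a product of $9d+4$ elements.*

*If $C=C\cdot C$, for instance if $C$ has a unit, then all operations of positive degree vanish, including $\Delta$. Such $\mathcal H$-algebras are exactly the $\mathcal H_0$-algebras with $C=C\cdot C$.*

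So for unital algebras the degree-zero description in [KP, Theorem 4.4] is complete in all degrees, and its BV operator is necessarily zero. The operad itself has many higher operations.

**Theorem C.** *Suppose $n\ge1$ and $\chi<0$, and put $D=3|\chi|-k$. Then $H_D(X_{g,n}^k;\mathbb Q)=\mathbb Q$, and the rational homology vanishes above degree $D$.*

*Every generating set of $\mathcal H\otimes\mathbb Q$ contains a class on each such surface with $k=0$. In particular, $\mathcal H$ is not finitely generated.*

Theorem C shows that the linear order of the bound in Theorem A is optimal. We do not claim that the constant $9$, or the coefficient of $g$, is optimal.

**Corollary D.**

1. *Penner's quotient arc complex $Arc(F_{g,r}^s)$, with $s$ punctures, one marked point on each of $r\geq1$ boundary components, and $\chi<0$, is $(g+s+r-3)$-connected.*
2. *For $n\ge1$ and $2g-2+n>0$, let $\mathcal K_{g,n}$ be the space of metric stable ribbon graphs with $n$ positive perimeters, the combinatorial model of Kontsevich's compactification [Kon, Lo]. Then $\mathbb Q[\psi_1,\dots,\psi_n]\to H^*(\mathcal K_{g,n};\mathbb Q)$ is an isomorphism in degrees at most $\max\{g-2,\ (g+n-4)/9\}$.*

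The operad structure of [KP] is used only in Theorem B and the second half of Theorem C. Standard facts about mapping class groups are in [FM]. From Section 4 on, homology has coefficients in an arbitrary field $\mathbb K$ unless stated otherwise.

## 2. Arc spaces as classifying spaces

Let $\Gamma=\Gamma(F)$ be the mapping class group fixing the boundary and the punctures pointwise. Arcs end in windows and are taken up to isotopy. An arc is *essential* if it is not homotopic into $\partial F$. A *loop* at a window is an essential arc with both ends there.

Besides essential arcs, [KP] allows boundary-parallel arcs enclosing marked points of an open boundary component. These include the *small* arcs around a single marked point, which can be made disjoint from all arcs.

A *family* is a set of distinct, disjoint arcs. It is *exhaustive* if every window is active. Arc ends are linearly ordered in each window, so a mapping class preserving a family fixes each of its arcs.

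Let $E(F)$ be the space of weighted exhaustive families, so that $X(F,\beta)=E(F)/\Gamma$. It equivariantly deformation retracts onto the order complex of the poset $\mathcal E(F)$ of exhaustive families. The quotient $|\mathcal E(F)|/\Gamma$ is a finite CW complex.

Define a family of subgroups by
$$\mathcal F(F)=\{H\le\Gamma:\ \text{for each closed window } w,\ H\text{ fixes an essential arc with an end on }w\}.$$
A *model* for a family $\mathcal F$ is a $\Gamma$-CW complex $Y$ with $Y^H$ contractible for $H\in\mathcal F$ and empty otherwise. We use the standard universal property [Lü]:

> If $Z$ is a $\Gamma$-CW complex with isotropy in $\mathcal F$, and $Y$ is a $\Gamma$-space with $Y^H$ contractible for all $H\in\mathcal F$, then there is a $\Gamma$-map $Z\to Y$, unique up to $\Gamma$-homotopy.

In particular, models are unique up to $\Gamma$-homotopy equivalence. Write $B(F)$ for the orbit space of a model for $\mathcal F(F)$. It is contractible if $n=0$, and it is a circle for an annulus with a closed window.

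We recall Hatcher's surgery flow [Hat]. Let $a$ be an essential arc with a chosen end on a closed window $w$. Draw a weighted family as bands in minimal position with $a$. Starting with the leaves nearest to $w$, cut the bands where they cross $a$, reroute both cut ends along $a$ to $w$, and discard any inessential arcs so created.

This deforms the space of nonempty weighted families onto those disjoint from $a$. The flow commutes with every mapping class fixing $a$. It retains each arc disjoint from $a$, and it takes loops at $w$ to loops at $w$.

The flow also keeps active windows active. A new arc from another window to $w$ is essential. If a loop at $w$ is cut, the two resulting arcs cannot both be homotopic into the boundary, since their concatenation is not.

Let $W_i$ be the simplicial complex of families of loops at the $i$-th closed window.

**Proposition 2.1.** *If $n\ge1$ and $\chi<0$, then $|\mathcal E(F)|$ and $W_1\times\dots\times W_n$ are both models for $\mathcal F(F)$. Hence $X(F,\beta)\simeq B(F)$.*

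*Proof.* Subgroups outside $\mathcal F(F)$ have no fixed points on either space. Let $H\in\mathcal F(F)$, and choose an $H$-fixed essential arc $a_i$ at each closed window $i$.

We may assume that $a_i$ is a loop. If it ends on another boundary component, replace it by the frontier of a neighbourhood of its union with that component. This frontier is essential because $\chi<0$. The flow along $a_i$ retracts $W_i^H$ onto a cone, so $W_i^H$ is contractible.

Now start with $a_1$ and all the small arcs. For $i=2,\dots,n$, flow along $a_i$ and then add $a_i$. The result is an $H$-fixed exhaustive family $\alpha$, each of whose arcs is small or ends on a closed window.

To contract $E(F)^H$, take the arcs of $\alpha$ in turn. Flow along the arc, unless it is small, and then increase its weight by $1$. Afterwards every family contains $\alpha$, and a linear homotopy finishes the contraction. ∎

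Replacing open boundary components by punctures changes neither the $W_i$ nor the orbits on their product. This proves Theorem A(1).

**Lemma 2.2.** *Let $\tau$ be a family with no end on a closed window, and let $R$ run over the regions of $F$ cut along $\tau$. Regard all boundary components of $R$, other than closed windows of $F$, as open.*

*Then the stabilizer of $\tau$ is $\Gamma_\tau=\prod_R\Gamma(R)$. A model $Y$ for $\mathcal F(F)$ is $\Gamma_\tau$-homotopy equivalent to a product of models for the $\mathcal F(R)$. Thus $Y/\Gamma_\tau\simeq\prod_R B(R)$.*

*Proof.* The description of $\Gamma_\tau$ is standard. Let $w\subset R$ be a closed window and let $H\le\Gamma_\tau$. It suffices to show that $H$ fixes an essential arc at $w$ in $F$ if and only if it does so in $R$.

An essential arc at $w$ in $R$ gives one in $F$, after sliding its other end along $\partial R$ to $\partial F$.

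Conversely, put an $H$-fixed essential arc at $w$ in minimal position with $\tau$. If it misses $\tau$, it lies in $R$. Otherwise its initial segment, up to the first crossing, joins $w$ to another boundary component of $R$. By uniqueness of minimal position, $H$ fixes this segment. ∎

From now on, whenever we study $X^k_{g,n}$, we take $F$ to have $n$ closed boundary components and $k$ punctures. A *curve* is an isotopy class of simple closed curves that bounds no disc or once-punctured disc and is not boundary-parallel.

## 3. The fundamental group

By Armstrong's theorem [A], $\pi=\pi_1(|\mathcal E|/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by elements with fixed points. The stabilizer of an exhaustive family is generated by twists about curves missing it. Conversely, every curve misses some exhaustive family. Therefore
$$\pi=\Gamma/\langle\text{twists about curves}\rangle .$$
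Since Dehn twists generate $\Gamma$, the group $\pi$ is generated by the central boundary twists $t_1,\dots,t_n$. In particular, **$\pi$ is abelian**.

**Genus zero.** Put $N=n+k$. Treat the punctures as boundary components, and impose $t_i=0$ for them at the end.

The abelianized mapping class group is free on the $t_i$ with $i<N$ and the twists $t_{ij}$ around two holes $i<j<N$. By the lantern relation, the twist around a set of holes $I\subset\{1,\dots,N-1\}$ has class
$$\sum_{\{i,j\}\subset I}t_{ij}-(|I|-2)\sum_{i\in I}t_i .$$
For $N=3$ there are no curves, so $\pi=\mathbb Z^n$. For $N\ge4$ the $t_{ij}$ are killed, and the remaining relations are
$$(|I|-2)\sum_{i\in I}t_i=0\quad(3\le|I|\le N-2),\qquad t_N=-(N-3)\sum_{i<N}t_i .$$

- For $N=4$ they say $\sum t_i=0$.
- For $N=5$ they say that all $t_i$ equal one element $t$ with $3t=0$. A puncture kills $t$.
- For $N\ge6$ the $t_i$ with $i<N$ equal one element $t$ with $3t=8t=0$, so $\pi=0$.

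**Positive genus.** Embed a two-holed torus having the $i$-th boundary component of $F$ as one boundary. Call its other boundary $\gamma$. The three-chain relation gives $t_i+t_\gamma=0$ in $\pi$. Hence $t_i=0$ unless $\gamma$ is parallel to another boundary component, which forces $(g,n,k)=(1,2,0)$.

In that case $\pi$ is cyclic, and $H_1(\Gamma;\mathbb Z)=\mathbb Z^2$ [Kor]. All nonseparating twists have one class $a$, and separating twists have class $12a$. So $\pi=\mathbb Z^2/\langle a\rangle$ is infinite. This proves Theorem A(4).

Since $\pi$ is abelian and the spaces have finite type, Theorem A(2) reduces to the vanishing of homology over every field.

## 4. The bound in $g+k$

We need a variant of Farmer's theorem on injective words [F]. Take an alphabet consisting of a letter $h$ and $s$ other letters. For $r\ge1$, let $L(g,s,r)$ be spanned by the $r$-tuples of possibly empty words that together use $h$ at most $g$ times and each other letter at most once. The degree is the total length. The differential is the alternating sum of the deletions of one letter.

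**Lemma 4.1.** *The homology of $L(g,s,r)$ is concentrated in degree $g+s$.*

*Proof.* Induct on $s$. Filter by the total length of the last $r-1$ words. The graded pieces are sums of complexes $L(g',s',1)$ with $s'\le s$, shifted up by $g+s-g'-s'$. So we may assume $r=1$.

If $s=0$, the differentials are alternately $1$ and $0$, beginning with $h\mapsto\emptyset$, and the claim follows.

If $s>0$, the inclusion $L(g,s-1,1)\subset L(g,s,1)$ is null-homotopic, by prefixing the extra letter. So the homology of $L(g,s,1)$ injects into that of the quotient. Up to signs, the quotient is $L(g,s-1,2)$ shifted up by one. ∎

**Proposition 4.2.** *$\widetilde H_d(X_{g,n}^k)=0$ for $d\le g+k-2$.*

*Proof.* Assume $g+k\ge2$ and induct on $n$. We may suppose that
$$\widetilde H_q(B(R))=0\qquad\text{for } q\le g_R+k_R-2 \tag{1}$$
whenever $R$ has an open boundary component and fewer than $n$ closed windows. This is trivial if $R$ has no closed window or is an annulus.

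Let $Y$ be a model for $F$ with window $1$ regarded as open. By Proposition 2.1, $X=(W_1\times Y)/\Gamma$ has the homotopy type $X_{g,n}^k$. Filter the mapping cone of $X\to Y/\Gamma$ by the skeleta of $W_1$. This gives a spectral sequence
$$E^1_{p,q}=\bigoplus_{[\tau],\ |\tau|=p}H_q(Y/\Gamma_\tau)\ \Longrightarrow\ H_{p+q}(Y/\Gamma,X). \tag{2}$$
The sum is over orbits of families of loops at window $1$, including the empty family. The differential $d^1$ deletes arcs. We claim that
$$E^2_{p,q}=0\qquad\text{for }p+q<g+k. \tag{3}$$
Given (3), the group $\widetilde H_d(X)$ injects into $\widetilde H_d(Y/\Gamma)$ for $d\le g+k-2$, and the latter vanishes by (1).

*Bubbles and cores.* Call $a\in\tau$ a *bubble* if its ends are adjacent among the ends of $\tau$, and if $a$ together with the window segment between its ends bounds a once-punctured disc or a one-holed torus. The other arcs form the *core* $\kappa$ of $\tau$.

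A bubble remains a bubble when another arc is deleted. Deleting bubbles creates no new ones, because two nested arcs of this kind are parallel. So we may filter $(E^1,d^1)$ by $|\kappa|$, and the graded differential deletes only bubbles.

Fix a core $\kappa$. The families with this core arise by inserting disjoint bubbles in the regions $Q$ of $\kappa$. All such bubbles are essential, since $g+k\ge2$. None is parallel to an arc of $\kappa$, since $\kappa$ has no bubbles.

By Lemma 2.2 and the Künneth theorem, the graded summand belonging to $\kappa$ is $\bigotimes_Q M_Q$, shifted up by $|\kappa|$. Here $M_Q$ is the sum of the groups $H_*(B(Q'))$ over orbits of bubble configurations in $Q$, where $Q'$ is what remains of $Q$ outside the bubbles. A configuration with $j$ bubbles is shifted up by $j$.

*The estimate for one region.* Let $Q$ have genus $g_Q$ and $s_Q$ punctures, and let it contain $r_Q\ge1$ segments of window $1$. Put $m_Q=g_Q+s_Q$. The splitting $H_*=H_0\oplus H_{>0}$ splits $M_Q$ into two complexes.

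By the change-of-coordinates principle, an orbit of configurations is determined by listing in order, along each segment, what its bubbles enclose. So the $H_0$ summand is $L(g_Q,s_Q,r_Q)$. By Lemma 4.1, its homology lies in degree $m_Q$.

For the other summand, suppose there are $j$ bubbles. Since $Q'$ has an open boundary component, $g_{Q'}+k_{Q'}\ge m_Q-j+1$. By (1), $\widetilde H_q(B(Q'))=0$ for $q<m_Q-j$. So this summand is zero in total degrees below $m_Q$.

Thus the summand belonging to $\kappa$ has no homology below degree $|\kappa|+\sum_Q m_Q$. Cutting along an arc lowers the total genus by at most one, so this number is at least $g+k$. This proves (3). ∎

**Proof of Theorem A(3).** Take $g=0$, $n=2$ and $k\ge2$ in (2). Both $W_1/\Gamma$ and $Y/\Gamma$ are homotopy equivalent to the quotient arc complex of a $(k+1)$-punctured monogon. This complex is $S^{2k-1}$ by [P, Theorem 1].

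By Section 3, $H_1(Y/\Gamma_\tau)$ is one-dimensional, generated by $t_2$, if the region containing window $2$ has at most one puncture. Otherwise it is zero. Let $Z\subset W_1/\Gamma$ be the subcomplex where that region has at least two punctures. Then
$$E^2_{k-1,1}=H_{k-2}(W_1/\Gamma,Z)\cong\widetilde H_{k-3}(Z).$$

For each puncture, record the total weight of the arcs separating it from window $2$. After normalizing, this defines a map $W_1/\Gamma\to\Delta^{k-1}$. The preimage of the $(k-3)$-skeleton is $Z$, and a family of $k$ disjoint bubbles gives a section. Hence $Z$ retracts onto that skeleton, and $\widetilde H_{k-3}(Z)\ne0$. For $k=2$ this reads $\widetilde H_{-1}(\emptyset)\neq0$.

Differentials leaving $E^2_{k-1,1}$ vanish by (3). The only possible incoming differential starts at $E^2_{k+1,0}=\widetilde H_k(S^{2k-1})=0$. So $H_k(Y/\Gamma,X)\neq0$. Since $H_k(Y/\Gamma)=0$, we get $H_{k-1}(X)\ne0$. ∎

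## 5. The bound in $n$

An arc of a family is *bare* if it joins two different windows and no other arc meets either window. Such a pair of windows behaves like one puncture. We show that for large $n$ the low-degree homology comes from families with a bare arc, and then apply Proposition 4.2.

The stratification argument is similar in spirit to Tosteson's work on $\overline{\mathcal M}_{g,n}$ [T].

### 5.1 Strata

Write $\mathcal E=\mathcal E(F)$ and $X=|\mathcal E|/\Gamma$. Let $V\subset\mathcal E$ be a difference of two $\Gamma$-invariant downward closed sets. Let $C(V)$ be the relative cellular chain complex of the corresponding pair in $X$. Its basis consists of the orbits of chains $\alpha_0\subsetneq\dots\subsetneq\alpha_p$ in $\mathcal E$ with $\alpha_p\in V$. Let $c(V)\in[0,\infty]$ be the least degree in which $C(V)$ has homology.

Suppose an invariant function from $V$ to a totally ordered set does not decrease on passing to subfamilies. Then it filters $C(V)$, and the graded pieces are the complexes of its level sets.

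A family *fills* if it meets every curve. Equivalently, its complementary regions are discs or once-punctured discs. Let $\mathrm{Fill}(F)\subset\mathcal E$ be the set of filling families.

The *pieces* of a multicurve $\nu$ are the components of its complement, with the sides of its curves regarded as punctures. A piece is *windowed* if it contains a window, and *empty* otherwise. The exhaustive families missing $\nu$ form the poset $\prod_P\mathcal E(P)$, where $P$ runs over the windowed pieces.

Each $\alpha\in\mathcal E$ misses a unique multicurve $\mu(\alpha)$ such that $\alpha$ fills every windowed piece and every curve of $\mu(\alpha)$ borders a windowed piece. It consists of the curves in the frontier of a regular neighbourhood of $\alpha\cup\partial F$.

We use two theorems of Harer [Har, Theorems 3.5 and 4.1]. Put $h=|\chi|-1$ if $g=0$, and $h=|\chi|$ if $g>0$. Recall that $D=3|\chi|-k$.

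- The curve complex of $F$ is homotopy equivalent to a wedge of $(h-1)$-spheres. Call its reduced homology $\mathrm{St}$.
- The group $\Gamma$ is a duality group of dimension $D-h$, with dualizing module $\mathrm{St}$.

For a pair of pants the curve complex is empty and $\mathrm{St}=\mathbb Z$.

**Lemma 5.1.** *We have $c(\mathrm{Fill}(F))\ge|\chi|-1$ and $H_j(C(\mathrm{Fill}(F)))\cong H^{D-j}(\Gamma;\mathbb K)$.*

*Proof.* Consider the disjointness relation between non-filling exhaustive families and nonempty multicurves. The fibre over a multicurve is $\prod_P\mathcal E(P)$, which is contractible by Proposition 2.1. The fibre over $\alpha$ is a cone, with any curve of $\mu(\alpha)$ as apex. By Quillen's fibre lemma [Q, §1], $|\mathcal E\setminus\mathrm{Fill}|$ is homotopy equivalent to the curve complex.

So the chain complex of $(|\mathcal E|,|\mathcal E\setminus\mathrm{Fill}|)$ has homology $\mathrm{St}\otimes\mathbb K$, in degree $h$ only. It is free over $\mathbb K\Gamma$, because filling families have trivial stabilizers. Hence
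$$H_j(C(\mathrm{Fill}))=H_{j-h}(\Gamma;\mathrm{St}\otimes\mathbb K),$$
and both claims follow. ∎

**Lemma 5.2.** *Suppose $V$ is an equivariant disjoint union of sets $V_\nu$, indexed by one orbit of multicurves. Suppose that $V_\nu=\prod_P V_P$, with each $V_P\subset\mathcal E(P)$ upward closed and $\Gamma(P)$-invariant. Suppose also that $\nu\subset\mu(\alpha)$ for all $\alpha\in V_\nu$.*

*Then $c(V)\ge\sum_P c(V_P)$. Over $\mathbb Q$, the homology of $C(V)$ is a quotient of $\bigotimes_P H_*(C(V_P))$.*

*Proof.* Let $\Gamma^0_\nu\le\Gamma_\nu$ be the finite-index normal subgroup preserving each curve with its orientation. It acts on $\prod_P\mathcal E(P)$ through a surjection onto $\prod_P\Gamma(P)$.

Let $C'$ be spanned by the $\Gamma^0_\nu$-orbits of chains with top element in $V_\nu$. It computes the homology of a product of pairs, so $H_*(C')=\bigotimes_P H_*(C(V_P))$.

The complex $C(V)$ is the complex of coinvariants of $C'$ under $G=\Gamma_\nu/\Gamma_\nu^0$. A mapping class fixing $\alpha$ has a representative equal to the identity near $\alpha\cup\partial F$, so it fixes each oriented curve of $\mu(\alpha)$. Hence $G$ acts freely on the basis of $C'$. The spectral sequence $H_p(G;H_q(C'))\Rightarrow H_{p+q}(C(V))$ gives both claims. ∎

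### 5.2 Tubes

Consider the genus-zero surface with two punctures and $j\ge1$ windows. Write $\mathrm{Fill}_j$ for its set of filling families.

Let $T_j$ be the set of exhaustive $\alpha$ such that every curve missing $\alpha$ separates the two punctures. This set is upward closed. For $\alpha\in T_j$, the multicurve $\mu(\alpha)$ consists of all curves missing $\alpha$, and it cuts the surface into a row of surfaces of the same kind.

**Lemma 5.3.** *$c(T_j)\ge(j-1)/3$.*

*Proof.* The case $j=1$ is trivial. For $j=2$, the complement of $T_2$ contains a family with a bare arc. The arc space is connected, so $c(T_2)\ge1$.

Let $j\ge3$, and read the row from the first puncture. Find the first curve of $\mu(\alpha)$ with at least two windows before it, and let $i$ be the number of those windows. Put $i=j$ if there is no such curve. Let $\epsilon=1$ if $i\ge3$ and the first piece has one window, and let $\epsilon=0$ otherwise.

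The pair $(-i,\epsilon)$, ordered lexicographically, does not decrease on subfamilies in $T_j$. Its level sets split into sets as in Lemma 5.2, with $V_\nu$ of one of the forms
$$T_2\times T_{j-2},\qquad \mathrm{Fill}_i\times T_{j-i},\qquad \mathrm{Fill}_1\times\mathrm{Fill}_{i-1}\times T_{j-i}.$$
The last two forms have $i\ge3$, and the last factor is omitted if $i=j$.

By the case $j=2$ and Lemma 5.1, the initial factors contribute at least $1$, $i-1$ and $i-2$ respectively. In each case this is at least $i/3$. Induction on $j$ finishes the proof. ∎

### 5.3 Families without a bare arc

Having a bare arc passes to exhaustive subfamilies. So the families with a bare arc define a subcomplex $X^{\mathrm b}\subset X$.

**Proposition 5.4.** *If $d\ge1$ and $n\ge5d+3g+2k$, then $H_d(X,X^{\mathrm b})=0$.*

*Proof.* Call a piece a *link* if it has genus zero, has exactly two punctures, and does not contain window $1$. Let $\nu(\alpha)$ be obtained from $\mu(\alpha)$ by removing the curves with a link on both sides.

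This merges the links into maximal rows, which we call *tubes*. The links cannot form a cycle, since a cycle would be all of $F$ and would contain window $1$. The tubes are exactly the pieces of $\nu(\alpha)$ that are links.

*Step 1: a filtration.* Put $\Phi(\alpha)=(z,e,l)$, ordered lexicographically, where for the multicurve $\mu(\alpha)$:

- $z$ is the sum of $|\chi|$ over the empty pieces;
- $e$ is the number of curves minus the number of links;
- $l$ is the number of windows lying in links.

We claim that $\alpha'\subset\alpha$ implies $\Phi(\alpha')\ge\Phi(\alpha)$, and that equality implies $\nu(\alpha')=\nu(\alpha)$.

To obtain $\mu(\alpha')$, add to $\mu(\alpha)$ the multicurves of $\alpha'$ inside the windowed pieces, and then discard the curves that border no windowed piece. If a new empty piece appears, then $z$ increases. Otherwise nothing is discarded, and we add the new curves one at a time. There are three cases.

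- A link splits into two links. Then $e$, $l$ and $\nu$ are unchanged.
- A non-link splits into a link and a non-link. Then $e$ is unchanged and $l$ increases.
- The number of links does not increase. Then $e$ increases.

These cases are exhaustive, because two links glued along one curve form a link, and links form no cycles. The claim follows.

We have $H_*(X,X^{\mathrm b})=H_*(C(U))$, where $U$ is the set of exhaustive families without a bare arc. A bare arc is the same as a piece that is a pair of pants with two windows and carries a single arc.

So the graded pieces of $C(U)$ split over orbits of multicurves $\nu$, and Lemma 5.2 applies to each summand. The factors $V_P$ are:

- $T_j$, for a tube with $j$ windows;
- the families without a bare arc, for a pair of pants with two windows;
- $\mathrm{Fill}(P)$, for every other windowed piece.

Suppose $H_d(C(U))\ne0$. Then some $\nu$ satisfies $\sum_P c_P\le d$, where $c_P=c(V_P)$. We show that $n\le5d+3g+2k-1$.

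*Step 2: counting tubes.* If $\nu=\emptyset$, then Lemma 5.1 gives $n\le|\chi|+2\le d+3\le5d-1$. So assume $\nu\neq\emptyset$.

Let a piece $P$ have $n_P$ windows and $v_P\ge1$ punctures, and put $\bar\chi_P=\chi(P)+n_P$. Then $\sum_P\bar\chi_P=2-2g-k$. Tubes have $\bar\chi_P=0$. Every other piece is of one of three kinds.

- *Discs*, with $\bar\chi_P=1$ and $v_P=1$. Let $\delta$ be their number.
- At most one piece with $\bar\chi_P=0$ and $v_P=2$. It contains window $1$.
- Pieces with $\bar\chi_P<0$. These have $v_P\le3|\bar\chi_P|$, and their values $|\bar\chi_P|$ sum to $2g-2+k+\delta$.

Each end of a tube is a puncture of $F$ or is attached to a piece that is not a tube. So the number $t$ of tubes satisfies $2t\le k+\delta+2+3(2g-2+k+\delta)$. That is,
$$t\le3g+2k+2\delta-2. \tag{4}$$

*Step 3: counting windows.* Let $a$ be the sum of $c_P$ over the tubes, and let $b$ be the sum over the other windowed pieces. Then $a+b\le d$.

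Every disc has $c_P\ge1$. For $n_P\ge3$ this is Lemma 5.1. For $n_P=2$ it holds because we take the homology of a connected space relative to a nonempty subspace. Thus $\delta\le b$.

A tube has $n_P\le3c_P+1$ by Lemma 5.3. Any other windowed piece has
$$n_P=|\chi(P)|+\bar\chi_P\le c_P+1+\bar\chi_P .$$
Summing and using (4),
$$n\le(3a+t)+(b+2\delta+1)\le3a+b+4\delta+3g+2k-1\le5d+3g+2k-1. \qquad ∎$$

### 5.4 Proof of Theorem A(2)

We show that $H_d(X_{g,n}^k)=0$ whenever $d\ge1$ and $g+2k+n\ge9d+4$. We induct on $n$, for all $d$ at once.

By Proposition 4.2 we may assume $g+k\le d+1$. Then
$$n\ge9d+4-g-2k\ge5d+3g+2k,\qquad n\ge7d+2\ge3d+5 .$$
By the first inequality and Proposition 5.4, it suffices to show that $H_d(X^{\mathrm b})=0$.

For a pair $\{i,j\}$ of windows, let $X_{ij}\subset X$ be the subcomplex where a bare arc joins $i$ to $j$. These subcomplexes cover $X^{\mathrm b}$. An intersection of $p$ of them is empty unless the $p$ pairs are disjoint.

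If the pairs are disjoint, $\Gamma$ acts transitively on the systems of disjoint arcs joining them. Cutting along such a system identifies the intersection with $X_{g,n-2p}^{k+p}$, or with a point if $n=2p$. The cut surface has negative Euler characteristic, since $n\ge8$.

The number $g+2k+n$ is unchanged by this cutting. By induction, every nonempty intersection has no reduced homology in degrees at most $d$.

The nerve of the cover is the matching complex on $n$ points. It is $(\lfloor(n+1)/3\rfloor-2)$-connected by [BLVŽ], hence $d$-connected because $n\ge3d+5$. The Mayer–Vietoris spectral sequence now gives $H_d(X^{\mathrm b})=0$.

Together with Proposition 4.2 and Section 3, this proves both connectivity bounds. If both hypotheses of A(2) fail, then
$$|\chi|=(g+2k+n)+(g-k)-2\le(9d+3)+(d+1)-2=10d+2 ,$$
which proves the last assertion. ∎

## 6. Consequences

### Proof of Theorem B

Let $x\in H_d(X(F,\beta))$ with $d\ge1$. If $F$ has no closed window, then $x=0$ by [KP, Lemma 4.2].

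Otherwise, substituting a product of $9d+4$ elements into a closed argument is composition with a degree-zero class. The composite has degree $d$ and lives on a surface with at least $9d+4$ closed windows. It vanishes by Theorem A.

If $C=C\cdot C$, such products span $C$, so $x$ acts as zero. Conversely, the classes of positive degree form an ideal of $\mathcal H$, so every $\mathcal H_0$-algebra is an $\mathcal H$-algebra. ∎

For example, $\pi_1(X_{0,6}^0)=0$ gives the identity $\Delta(a_1a_2a_3a_4a_5)=0$ in every $\mathcal H$-algebra.

### Proof of Theorem C

We work over $\mathbb Q$.

*The top class.* Filter $C(\mathcal E)$ by $(z,|\mu|)$. This pair is monotone by Step 1 of Proposition 5.4. The graded pieces split as in Lemma 5.2, with all $V_P=\mathrm{Fill}(P)$.

Put $D(P)=3|\chi(P)|-v_P$ for each piece of $\mu$, where $v_P$ is its number of punctures. These numbers are nonnegative, and their sum over all pieces is $D-2|\mu|$.

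By Lemmas 5.1 and 5.2, the strata with $\mu\ne\emptyset$ have no homology above degree $D-2$. So for $j\ge D$ we have $H_j(X)\cong H^{D-j}(\Gamma;\mathbb Q)$. This proves the first assertion.

*Composites vanish in top degree.* Let $k=0$, and let $F'$ be $F$ cut along a curve, with two new closed windows. It may be disconnected, in which case we take products over its components.

Let $E^=\subset E(F')$ be the locus where the two new windows have equal weight. It is an equivariantly triangulable subspace. Gluing defines a map $\phi:E^=\to E(F)$, equivariant for $\Gamma(F')\to\Gamma(F)$.

The homology operations of [KP] move cycles into this locus and then glue. So every composite along this curve lies in the image of $H_*(E^=/\Gamma(F'))$.

Give $E(F)$ the $\ell^1$ metric on weights. Its fixed sets remain contractible, by Dowker's comparison of the weak and metric topologies [Do]. Its orbit space is unchanged, since there are finitely many orbits of simplices.

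The map $\phi$ is continuous for this metric. To see this, fix a family on $F'$ and vary its weights. The width of the leaves following a given finite itinerary between unglued windows is continuous in the weights, and the itinerary determines the resulting arc. By Poincaré recurrence, these widths sum to half the total weight of the unglued windows. By Dini's theorem the sum converges locally uniformly, which gives continuity.

Let $F''$ be $F'$ with the two new windows regarded as open. The isotropy groups of $E^=$ lie in $\mathcal F(F'')$, and groups in $\mathcal F(F'')$ map into $\mathcal F(F)$. By the universal property, $\phi$ factors up to equivariant homotopy through a model for $\mathcal F(F'')$.

Every composite along the curve therefore comes from $H_*(B(F''))$. By the first assertion, applied to the components of $F''$, this homology vanishes above degree $D-2$. So all such composites of degree $D$ are zero.

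*Generators.* An open gluing always leaves a puncture or an open boundary component, and closed gluings do not remove these. So a composite supported on $F$ uses only closed gluings. A disc with a closed window carries no arcs.

Hence either one factor is supported on a surface homeomorphic to $F$, or some gluing circle is a curve. In the second case we may perform that gluing last, so the composite vanishes if it has degree $D$. Since $H_D(X)\neq0$, every generating set contains a class on $F$. ∎

### Proof of Corollary D

(1) Cover $Arc(F_{g,r}^s)$ by the open sets $U_i$ on which window $i$ is active. For nonempty $I$, the proof of Proposition 2.1 applies to the families in which the windows of $I$ are required to be active. It gives
$$\bigcap_{i\in I}U_i\simeq X_{g,|I|}^{s+r-|I|}.$$
This space is $(g+s+r-|I|-2)$-connected by Theorem A. The nerve of the cover is a simplex, so the union is $(g+s+r-3)$-connected by the nerve theorem.

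(2) The space $\mathcal K_{g,n}$ consists of the orbits of weighted arc families on an $n$-punctured surface that meet every puncture [Lo]. A point of $X_{g,n}^0$ is such a family together with a point on each perimeter circle, namely the position of the marked point.

Rotating these points gives an action of the torus $T^n$ with finite stabilizers and quotient $\mathcal K_{g,n}$. The $\psi_i$ are the Chern classes of these circle orbibundles [Kon].

Thus $H^*(\mathcal K_{g,n};\mathbb Q)$ is the cohomology of a fibration over $BT^n$ with fibre $X_{g,n}^0$. The claim follows from Theorem A(2) and the Serre spectral sequence. ∎
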